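\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dk}{\delta\kappa_\gamma}
\begin{document}

\begin{center}
{\Large\bf Analytic Vacuum Stability Bounds on the Slepton Contribution
to the $h\to\gamma\gamma$ Rate in the General MSSM}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Left-right mixing of sleptons raises the Higgs to diphoton rate and shortens
the lifetime of the electroweak vacuum. The known limits on this effect rest on
numerical bounce calculations for one pair of staus in a finite range of masses.
We derive a limit in closed form, as a function of the lightest charged slepton
mass $m_1$. It holds for arbitrary mass splittings, trilinear terms, CP phases
and flavor mixing. For staus alone, with $m_1=100$ GeV and
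$\tan\beta_{\rm eff}\le70$, it limits the enhancement to $37\%$ for all soft
masses, where the numerical search found $35\%$. We also prove that the stau
limits are not limits on the MSSM: three mixed generations can give $67\%$ in a
long-lived vacuum. Finally, we obtain a limit which needs no upper bound on the
tau Yukawa coupling, and we show that the allowed amplitude falls as $1/m_1^2$,
rather than $1/m_1$, when the heavier stau is decoupled.
\end{abstract}
{\small\textsc{Keywords:} Supersymmetry, Higgs to diphoton rate, Vacuum decay}

\section{Introduction}

The diphoton signal strength of the Higgs boson has been measured with the Run 2
data of the LHC \cite{ATLAS,CMS},
\begin{equation}
\mu(\gamma\gamma)_{\rm ATLAS}=1.04^{+0.10}_{-0.09},\qquad
\mu(\gamma\gamma)_{\rm CMS}=1.12\pm0.09 .
\end{equation}
The excess of 2012 has gone, and future colliders aim at a precision of about one
percent in the coupling $\kappa_\gamma=1+\dk$, defined by
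\begin{equation}
\frac{\Gamma(h\to\gamma\gamma)}{\Gamma(h\to\gamma\gamma)_{\rm SM}}=(1+\dk)^2 .
\end{equation}
To interpret such a measurement one needs the largest $\dk$ that a model allows.

In the Minimal Supersymmetric Standard Model (MSSM), strongly mixed staus give a
positive $\dk$ \cite{CGSW}, but the same mixing creates a charge-breaking
minimum \cite{HS}. Kitahara \cite{Kitahara} combined the two effects and found
that the rate rises by at most $25\%$ if the lighter stau has a mass of $100$ GeV.
The fit to the bounce action used there was later revised. Carena et al.\
\cite{CGLSW} showed that a large tau Yukawa coupling relaxes the limit. They
reached about $50\%$ at $90$ GeV, and excluded larger values by requiring
perturbativity up to the unification scale. Kitahara and Yoshinaga \cite{KY}
extended the fit to soft masses of $2$ TeV, and found $25\%$, $35\%$ and $40\%$
at $100$ GeV for $\tan\beta_{\rm eff}\simeq20$, $70$ and $90$. Here
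$\tan\beta_{\rm eff}\simeq y_\tau v/m_\tau$ and $v=174$ GeV. With this fit, Endo,
Kitahara and Yoshinaga \cite{EKY} concluded that $\dk\ge1\%$ requires a stau
below $460$ GeV for $\tan\beta=20$. To our knowledge these are the best existing
results. All of them concern one generation and rely on numerical bounces in a
bounded parameter region.

In this paper we treat the general $6\times6$ charged slepton mass matrix
analytically. We use the same approximations as Refs.~\cite{Kitahara,KY,EKY},
and obtain four results.
\begin{enumerate}
\item The closed formula (\ref{main}) bounds $\dk$ for all slepton soft
parameters. It follows from an exact decomposition of the loop amplitude into
terms each of which is controlled by one tunneling direction.
\item With three mixed generations, a long-lived vacuum is compatible with a
$67\%$ enhancement at $100$ GeV, and with $\dk>1\%$ at $700$ GeV. The limits
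quoted above therefore fail in the general MSSM. Formula (\ref{main}) replaces
them.
\item If the mixing is generated by a sufficiently large $\mu$, no upper limit
on the Yukawa coupling has to be assumed.
\item If the heavier stau is decoupled, the Higgs coupling of the lighter one is
bounded by a constant. Ref.~\cite{EKY} took this bound to grow linearly with the
stau mass.
\end{enumerate}

Section \ref{sec2} gives the decomposition of the amplitude. Section \ref{sec3}
derives a necessary and a sufficient condition for meta-stability. The four
results are proved in Section \ref{sec4}, and Section \ref{sec5} discusses their
limitations.

\section{Corrections to the diphoton rate from the slepton sector}\label{sec2}

Let $H_u^0=H\sin\beta$ and $H_d^0=H\cos\beta$ with $H$ real, and collect the
charged sleptons in $\phi=(L,R)\in\mathbb{C}^3\oplus\mathbb{C}^3$. We use the
tree-level MSSM potential plus a positive $|H_u|^4$ term, which represents the
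top/stop loops. When all other scalars vanish, it reads
\begin{align}
V&=\lambda(H^2-v^2)^2+\phi^\dagger\cM^2(H)\phi+V_4(\phi),\label{V}\\
V_4&=d_0|L|^4+d_R|R|^4-d_R|L|^2|R|^2+|R^\dagger YL|^2,\\
\cM^2(H)&=\begin{pmatrix}m_L^2&0\\0&m_R^2\end{pmatrix}+H^2D-H\cX,\qquad
\cX=\begin{pmatrix}0&X^\dagger\\X&0\end{pmatrix}.
\end{align}
Here $Y$ is the lepton Yukawa matrix and $X=\mu^*\sin\beta\,Y-\cos\beta\,\mathsf{A}$.
The soft masses $m_{L,R}^2$ are arbitrary Hermitian matrices, and the soft
trilinear coupling $\mathsf{A}$ is an arbitrary complex matrix. With
$c=-\cos2\beta$,
\begin{gather}
D=\begin{pmatrix}c\,d_L+\cos^2\!\beta\,Y^\dagger Y&0\\
0&c\,d_R+\cos^2\!\beta\,YY^\dagger\end{pmatrix},\\
d_0=\frac{g^2+g'^2}{8},\qquad d_L=\frac{g^2-g'^2}{4},\qquad d_R=\frac{g'^2}{2}.
\end{gather}
We identify the observed Higgs boson with the fluctuation of $H$, as is correct in
the decoupling limit, so that $m_h^2=4\lambda v^2$. The inputs $m_h=125$ GeV,
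$m_Z=91.2$ GeV and $\sin^2\theta_W=0.231$ give
\begin{equation}
\lambda=0.12902,\quad d_0=0.06868,\quad d_L=0.07390,\quad d_R=0.06346 .
\end{equation}

Write $\cM^2=\cM^2(v)$. Our bound depends on three quantities: the smallest
eigenvalue $m_1^2$ of $\cM^2$, the largest singular value $y$ of $Y$, and the
number of mixed generations, $n={\rm rank}\,X$. The stau scenario is the case
$n=1$, $y=y_\tau$. We assume throughout that
\begin{equation}
m_1>m_h/2,\qquad \tan\beta\ge1,\qquad y\,v\cos\beta\le5\GeV .\label{assume}
\end{equation}
The last condition lets threshold corrections raise $y_\tau$ by a factor of up to
$2.8$. It follows that $0\le D\le0.075$.

The slepton contribution at one loop, with its full dependence on $m_h$, is
\begin{equation}
\dk=\frac{1}{6A_{\rm SM}}\Big\langle{\rm Tr}\big[(v\cX-2v^2D)(\cM^2-z)^{-1}\big]
\Big\rangle ,\qquad A_{\rm SM}=6.49 .\label{amp}
\end{equation}
The bracket is an average over $0\le z\le m_h^2/4$ with a positive weight (see
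Appendix \ref{AppA}). At $z=0$ the trace is the logarithmic derivative of the
determinant which appears in the low-energy theorem \cite{SVVZ,CLW}. Loops of
other superpartners are not included in $\dk$.

We evaluate the trace in a basis which diagonalizes $\cM^2-z$ and $\cX$
simultaneously as quadratic forms. Fix $z$. The matrix $\cM^2-z$ is positive
definite, and hence so are its diagonal blocks $N_L$ and $N_R$. Take the singular
value decomposition
\begin{equation}
N_R^{-1/2}XN_L^{-1/2}=\sum_{i=1}^3s_i\,\eta_i\xi_i^\dagger ,
\end{equation}
in which exactly $n$ of the $s_i\ge0$ are non-zero, and define
\begin{equation}
\chi_i^\pm=\frac{1}{\sqrt2}\big(N_L^{-1/2}\xi_i,\ \pm N_R^{-1/2}\eta_i\big).
\label{chi}
\end{equation}
In this basis the form ${\rm diag}(N_L,N_R)$ is the unit matrix, and the form
$\cX$ is diagonal with entries $\pm s_i$. The form $\cM^2-z$ is then diagonal too.
In terms of the unit vectors $\psi_i^\pm=\chi_i^\pm/|\chi_i^\pm|$, which need not
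be orthogonal, this gives
\begin{equation}
(\cM^2-z)^{-1}=\sum_{i,\pm}\frac{\psi_i^\pm\psi_i^{\pm\dagger}}
{\psi_i^{\pm\dagger}(\cM^2-z)\psi_i^\pm}.
\end{equation}

For any unit vector $\psi$ we define
\begin{equation}
M^2=\psi^\dagger\cM^2\psi\ge m_1^2,\quad G=\psi^\dagger\cX\psi,\quad
d=\psi^\dagger D\psi,\quad C=G-2vd ,\label{defs}
\end{equation}
and we attach the index $i$ when $\psi=\psi_i^+$. Note that $G_i\ge0$. Passing from
$\psi_i^+$ to $\psi_i^-$ keeps $d_i$, reverses $G_i$, and raises $M_i^2$ by $2vG_i$.
The trace in Eq.~(\ref{amp}) is therefore exactly $\sum_i\Phi_i$, where
\begin{equation}
\Phi_i=\frac{vG_i-2v^2d_i}{M_i^2-z}-\frac{vG_i+2v^2d_i}{M_i^2+2vG_i-z}.
\label{Phi}
\end{equation}
Each term has the form of the contribution of one maximally mixed pair.

If $C_i\le0$, then $\Phi_i\le0$. This includes every $i$ with $s_i=0$, so at most
$n$ terms are positive. If $C_i>0$, the second fraction is
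$(vC_i+e)/(M_i^2-z+2vC_i+e)$ with $e=4v^2d_i\ge0$, and it increases with $e$. Setting
$e=0$ gives
\begin{equation}
\Phi_i\le k_i-\frac{k_i}{1+2k_i},\qquad k_i=\frac{vC_i}{M_i^2-z}.\label{Phik}
\end{equation}
The right-hand side is positive and increasing for $k_i>0$. It remains to bound
$k_i$, and we do so by considering tunneling along $\psi_i^+$.

\section{The vacuum meta-stability conditions}\label{sec3}

The decay rate per unit volume is $Ae^{-B}$, where $B$ is the least action of a
bounce \cite{Coleman}. For $A\sim(100\GeV)^4$, a lifetime longer than the age of
the universe corresponds to \cite{HS,Kitahara}
\begin{equation}
B\ge B_0=400 .\label{B0}
\end{equation}
We call the electroweak vacuum meta-stable if it is a local minimum and satisfies
Eq.~(\ref{B0}). An absolutely stable vacuum is included, with $B=\infty$.

Let $\varphi$ denote all complex scalars, measured from the vacuum, and let
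$T=\int d^4x\,|\partial\varphi|^2$ and $U=\int d^4x\,V$. A bounce is stationary under
dilatations, so it has $U=-T/2$ and action $T/2$. We use the following known
theorem. Suppose that $V$ is continuously differentiable, $V(0)=0$, $V\ge0$ near
the origin, $V<0$ somewhere, $|\nabla V|\le{\rm const}\,(1+|\varphi|^3)$, and
$\liminf_{|\varphi|\to\infty}V/|\varphi|^4\ge0$. Then $T^2/|U|$ attains its minimum
among configurations which vanish at infinity and have $U<0$ \cite{BL}. A
dilatation of the minimizer is the bounce of least action \cite{CGM}. A summary
for several fields is given in Ref.~\cite{BHSTT}.

The growth conditions hold for the full MSSM potential, since it is a quartic
polynomial with a non-negative quartic part. Thus $B=\min T^2/(4|U|)$, and
Eq.~(\ref{B0}) is equivalent to
\begin{equation}
W\equiv U+\frac{T^2}{4B_0}\ge0\quad\text{for every configuration.}\label{W}
\end{equation}
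The step from Eq.~(\ref{W}) to Eq.~(\ref{B0}) uses only $U=-T/2$. Trial
configurations and fixed paths have been used to bound $B$ before
\cite{Dasgupta,BM}. Since Eq.~(\ref{W}) must hold for each trial, setting the
remaining scalars to zero involves no approximation in a necessary condition.

\subsection{A necessary condition}

Put $H=v+h$ and $\phi=\sigma\psi$, with $\sigma$ real and $\psi$ a constant unit
vector. With $\lambda_\psi=V_4(\psi)$ and the definitions (\ref{defs}),
\begin{equation}
V=m_h^2h^2+4\lambda vh^3+\lambda h^4+(M^2-Ch+dh^2)\sigma^2+\lambda_\psi\sigma^4 .
\end{equation}
We choose
\begin{equation}
h=af,\qquad\sigma=bf,\qquad f=(1+x^2/\ell^2)^{-p},\qquad a>0,\quad p>1.\label{trial}
\end{equation}
Let $I_j=\int d^4x\,f^j$ and $K=\int d^4x\,(\partial f)^2$. The ratios
$r_2=I_2/I_3$, $r_4=I_4/I_3$ and $r_K=K^2/(4B_0I_3)$ do not depend on $\ell$, and
\begin{align}
W/I_3&=a^2Q+b^2\big[r_2M^2-Ca+(r_4d+2r_K)a^2\big]+b^4P,\\
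Q&=r_2m_h^2+4\lambda va+(r_4\lambda+r_K)a^2,\qquad P=r_4\lambda_\psi+r_K .
\end{align}
For $b^2=a\sqrt{Q/P}$, the condition $W\ge0$ becomes
\begin{equation}
C\le\frac{r_2M^2}{a}+(r_4d+2r_K)\,a+2\sqrt{PQ}.\label{general}
\end{equation}

Every $p$ and $a$ give a valid condition. We take $p=6$ and $a=2.7\,m_1$. The values
in Appendix \ref{AppA} give
\begin{gather}
Q\le38637\GeV^2+(242.5\GeV)\,m_1+0.8502\,m_1^2\le0.8502\,S^2,\\
S\equiv\sqrt{(m_1+143\GeV)^2+(159\GeV)^2}.
\end{gather}
We insert $d\le0.075$ and round all constants upward. A meta-stable vacuum then
satisfies, for every unit vector $\psi$,
\begin{equation}
C\le(0.9159\,t+0.3641)\,m_1+S\sqrt{0.161+1.83\,\lambda_\psi},\qquad
t\equiv\frac{M^2}{m_1^2}\ge1 .\label{nec}
\end{equation}

\subsection{A sufficient condition}

Let $w(\varphi)$ be the distance in field space from the gauge orbit of the
vacuum. Then $|\partial w|\le|\partial\varphi|$, and the sharp Sobolev inequality
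in four dimensions \cite{Talenti} gives
\begin{equation}
\int d^4x\,w^4\le\frac{3}{32\pi^2}\Big(\int d^4x\,(\partial w)^2\Big)^2
\le\frac{3\,T^2}{32\pi^2}.
\end{equation}
Hence Eq.~(\ref{W}) holds if, everywhere in field space,
\begin{equation}
V+\lambda_*w^4\ge0,\qquad\lambda_*\equiv\frac{8\pi^2}{3B_0}=0.065797 .\label{suf}
\end{equation}
This is the criterion of Sato and Takimoto \cite{ST}, with the Sobolev value
$8\pi^2/3$ in place of their constant $24$. See also Ref.~\cite{ALP}.

\section{Analysis of the enhancement}\label{sec4}

\subsection{The general upper bound}

Write $\psi=(L,R)$, $l=|L|^2$ and $r=|R|^2=1-l$. Since $|R^\dagger YL|^2\le y^2lr$,
\begin{equation}
\lambda_\psi\le d_0(1-3lr)+y^2lr+(d_0-d_R)\,r(1-2r)
\le\max\Big(0.070,\ 0.018+\frac{y^2}{4}\Big),
\end{equation}
where we used $0\le lr\le1/4$ and $r(1-2r)\le1/8$. Eq.~(\ref{nec}) then implies
$C\le t\,\bar C$, with
\begin{equation}
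\bar C=1.28\,m_1+\zeta S,\qquad\zeta^2=\max\big(0.29,\ 0.194+0.458\,y^2\big).
\label{Cbar}
\end{equation}
This holds for all $\psi$, so we may apply it to $\psi_i^+$ at each value of $z$:
\begin{equation}
k_i\le\frac{v\bar C\,t_i}{t_im_1^2-z}\le\frac{v\bar C}{m_1^2-z}.
\end{equation}
We insert this in Eq.~(\ref{Phik}), sum over $i$ and average over $z$. The result is
that \emph{every meta-stable point obeying Eq.~(\ref{assume}) satisfies}
\begin{equation}
\boxed{\ \dk\le\frac{n\,v\bar C}{6A_{\rm SM}}
\left[\frac{F(m_1)}{m_1^2}-\frac{F(\bar m_2)}{\bar m_2^2}\right],\qquad
\bar m_2^2=m_1^2+2v\bar C .\ }\label{main}
\end{equation}
The loop function $F$ is given in Eq.~(\ref{F}). No condition has been placed on
the other five masses, the mixing angles or the phases. For $y\le0.45$ and large
$m_1$, the right-hand side approaches $n\,(72\GeV/m_1)^2$. Table \ref{tab} lists
its values.

\begin{table}[t]
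\centering
\begin{tabular}{lccccccc}
\toprule
$m_1$ [GeV]&100&150&200&300&500&700&1000\\
\midrule
upper bound, $y\le1$&19.6&9.0&5.6&2.92&1.32&0.78&0.44\\
upper bound, $y\le0.72$&17.1&7.9&4.9&2.59&1.17&0.69&0.38\\
upper bound, $y\le0.45$&15.1&7.1&4.4&2.33&1.05&0.62&0.34\\
\midrule
attained, Eq.~(\ref{low})&9.8&4.5&2.8&1.44&0.62&0.35&0.18\\
\bottomrule
\end{tabular}
\caption{$\dk/n$ in percent. The first three rows are Eq.~(\ref{main}), rounded up.
They cover $\tan\beta_{\rm eff}\le97$, $70$ and $44$. The last row is rounded down.}
\label{tab}
\end{table}

The numerical results for $n=1$ and $\tan\beta_{\rm eff}=70$ show how much is lost
in the derivation. At $m_1=100$ GeV we have $\bar C=319$ GeV. For maximal mixing this
means $\mu\tan\beta_{\rm eff}\le33.6$ TeV, and the enhancement of the rate is limited
to $37\%$. Ref.~\cite{KY} found $32.5$ TeV and $35\%$. Similarly, $\dk\ge4\%$ and
$2\%$ require $m_1<230$ and $360$ GeV, where Ref.~\cite{EKY} found $220$ and $340$
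GeV. It follows that no stau spectrum, however far outside the range of the fit,
can do appreciably better than the points found there.

\subsection{Three mixed generations}\label{three}

All generations couple to the same Higgs field, so one might expect them to
destabilize the vacuum together and the factor $n$ to be an overestimate. We now
show that the growth with $n$ is real. Take $\tan\beta\ge10$, decouple the squarks
and the heavy Higgs doublet, and choose the soft terms so that
\begin{equation}
X=X_0\mathbf{1},\qquad\cM^2_{LL}=\cM^2_{RR}=(m_1^2+vX_0)\mathbf{1},\qquad
X_0=1.32\,m_1+87\GeV .\label{point}
\end{equation}
The cubic term is bounded by $2X_0H|L||R|$ whatever the number of flavors, while the
amplitude is a sum over flavors. In Appendix \ref{AppB} we prove that the point
(\ref{point}) satisfies Eq.~(\ref{suf}) for every $m_1>m_h/2$, with all sneutrino
directions included. It is therefore meta-stable.

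There are three states of mass $m_1$ and three of mass $m_2=(m_1^2+2vX_0)^{1/2}$.
Each has $d\le d_0+y^2\cos^2\!\beta<0.07$, so Eq.~(\ref{Phi}) gives
\begin{equation}
\dk\ge\frac{n\,v}{6A_{\rm SM}}\left[(X_0-0.14\,v)\frac{F(m_1)}{m_1^2}
-(X_0+0.14\,v)\frac{F(m_2)}{m_2^2}\right]\label{low}
\end{equation}
with $n=3$. The cases $n=1,2$ follow by decoupling the other generations. For
$y\le0.45$ and the masses in Table \ref{tab}, Eqs.~(\ref{main}) and (\ref{low})
differ by a factor between $1.5$ and $1.8$.

For $y\le0.45$ and $m_1=100$ GeV, the largest rate allowed by meta-stability thus obeys
\begin{equation}
1.67\le\sup\frac{\Gamma(h\to\gamma\gamma)}{\Gamma(h\to\gamma\gamma)_{\rm SM}}\le2.12 .
\end{equation}
One generation cannot exceed $1.43$ at this mass, even for $y=1$.

The consequence for heavy sleptons is more relevant to future measurements.
Eq.~(\ref{low}) gives $\dk>1\%$ at $m_1=700$ GeV, so such a deviation does not
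guarantee slepton pair production at a $1$ TeV collider. What it does guarantee, by
Eq.~(\ref{main}) with $y\le0.45$, is a charged slepton below $1.02$ TeV.

\subsection{Removing the limit on the Yukawa coupling}

The bound (\ref{main}) weakens as $y$ grows, in agreement with Ref.~\cite{CGLSW}.
Suppose now that $\mathsf{A}=0$, so that $X=\mu^*\sin\beta\,Y$, and let
$\mu_s=|\mu|\sin\beta$. The stabilizing quartic term is then fixed by the
destabilizing cubic term. Indeed, for $\psi_i^+=(L,R)$, Eq.~(\ref{chi}) shows that
$R^\dagger XL$ is real and equal to $G_i/2$. Therefore
\begin{equation}
\lambda_\psi\le d_0+\frac{G_i^2}{4\mu_s^2},\qquad 0\le G_i\le C_i+27\GeV .
\end{equation}
For $C_i>0$ we divide Eq.~(\ref{nec}) by $t_i\ge1$. The ratio $\hat C=C_i/t_i$ obeys
\begin{equation}
\hat C\le1.28\,m_1+S\sqrt{0.29+0.458\,(\hat C+27\GeV)^2/\mu_s^2}\ .\label{mu}
\end{equation}
If $\mu_s>0.68\,S$, the slope of the right-hand side in $\hat C$ is bounded by a
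constant smaller than one. Equality then holds at a unique positive value, and
$\hat C$ cannot exceed it. Eq.~(\ref{main}) follows as before, with this value as
$\bar C$, and $y$ no longer appears.

At $m_1=100$ GeV the argument applies for $\mu_s>198$ GeV. Substitution in
Eq.~(\ref{mu}) shows that $\bar C<342$ GeV for $\mu_s\ge500$ GeV, and $\bar C<297$ GeV
for $\mu_s\ge1$ TeV. The stau enhancement of the rate is then below $41\%$ and
$35\%$, respectively, for any $\tan\beta$ and without reference to a Landau pole.

\subsection{Decoupling the heavier stau}\label{dec}

Consider one generation, with $X>0$ by a choice of phase. Let
$\Lambda=\cM^2_{LL}\to\infty$ with $X^2/\Lambda$, $\cM^2_{RR}$ and $y$ fixed. The
lighter eigenvalue of $\cM^2(H)$ tends to
\begin{equation}
m_1^2-q\,(H^2-v^2),\qquad q=X^2/\Lambda-D_{RR},
\end{equation}
and the heavier stau drops out of the amplitude. We use the curved trial path
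\begin{equation}
H=v+af,\qquad R=bf,\qquad L=XHR/\Lambda .
\end{equation}
Since $L=O(\Lambda^{-1/2})$, all terms of $W$ which contain $L$ vanish in the limit,
except $\Lambda L^2-2XHLR=-(X^2/\Lambda)H^2R^2$. If the vacuum stays meta-stable, the
limit of $W$ is a non-negative polynomial in $a$ and $b$. Its quartic part must then
be non-negative:
\begin{equation}
\lambda a^4-q\,a^2b^2+d_Rb^4+\frac{K^2}{4B_0I_4}(a^2+b^2)^2\ge0 .
\end{equation}
As $p\to1$, the last coefficient tends to $\lambda_*$. This is the Fubini profile
\cite{Fubini}, whose use for general multi-field quartic potentials is discussed in
Ref.~\cite{BGKW}. If the light stau is left-handed, $d_R$ is replaced by the larger
$d_0$. In both cases,
\begin{equation}
q\le2\lambda_*+2\sqrt{(\lambda+\lambda_*)(d_0+\lambda_*)}<0.456 .
\end{equation}
The coupling of the light stau to the canonically normalized Higgs boson is
$-\sqrt2\,qv$. With the sign which enhances the rate, its size is below $113$ GeV for
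every $m_1$, and
\begin{equation}
\dk=\frac{q\,v^2}{3A_{\rm SM}}\frac{F(m_1)}{m_1^2}
\le\Big(\frac{26.7\GeV}{m_1}\Big)^2F(m_1).\label{hier}
\end{equation}
This is stronger by one power of the mass than the $1/m_1$ behavior stated in
Ref.~\cite{EKY} for the same limit. The exchange of the heavy stau generates a
negative quartic coupling together with the cubic one, and raising $m_1$ does not
suppress the small bounces which this quartic coupling allows. In this limit,
$\dk\ge1\%$ requires $m_1<275$ GeV.

\section{Conclusions and Discussion}\label{sec5}

We have derived the bound (\ref{main}) on the slepton contribution to
$h\to\gamma\gamma$ for general soft terms. It extends the stau limits of
Refs.~\cite{Kitahara,CGLSW,KY,EKY} to all masses and to an arbitrary flavor
structure. The explicit meta-stable points (\ref{point}) show that three generations
exceed those limits. Eqs.~(\ref{mu}) and (\ref{hier}) strengthen the known constraints
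for a large Yukawa coupling and for a large mass splitting.

Where the numerical stau results apply, Eq.~(\ref{main}) does not lower them. It is
close to them at $\tan\beta_{\rm eff}=70$. At $\tan\beta_{\rm eff}=20$ it gives $33\%$
instead of $25\%$, partly because we used the largest $D$-term quartic coupling over
all mixing angles. We have not determined the exact maximum for three generations.

Our inequalities are statements about the potential of Section \ref{sec2} and the
criterion $B\ge400$. A different value of $B_0$ enters only through $r_K$ and
$\lambda_*$. The one-loop potential moves the limit on the stau mixing by a few
percent \cite{CGLSW}. For a very large hierarchy, as in Section \ref{dec}, the running
of the quartic couplings should also be included. Thermal transitions can only
exclude more points, so they do not affect the upper bounds, but they may affect the
points (\ref{point}).

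Those points show what the vacuum lifetime allows, and we have imposed no other
constraint on them. They need trilinear terms which are not proportional to the Yukawa
couplings, and a second Higgs doublet much heavier than these terms. Direct searches
and the radiative corrections to the lepton masses and magnetic moments restrict them
in a way that depends on the gaugino spectrum. At $m_1=100$ GeV their diphoton width
is far above the value indicated by the LHC data. For general light sleptons the Higgs
measurement is thus a stronger constraint than vacuum stability.

\appendix
\section{Loop function and profile integrals}\label{AppA}

The SM amplitude is $A_{\rm SM}=8.32-1.83$, from the $W$ and top loops. In this
normalization, a scalar of unit charge and mass $m(H)$ adds \cite{SVVZ,CLW}
\begin{equation}
-\frac{v}{6}\frac{\partial m^2}{\partial H}\frac{F(m)}{m^2},\qquad
F(m)=\frac{3(\arcsin^2\!\sqrt\tau-\tau)}{\tau^2},\qquad\tau=\frac{m_h^2}{4m^2}.
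\label{F}
\end{equation}
For small $\tau$, $F=1+8\tau/15+12\tau^2/35+\cdots$, and $F(100\GeV)=1.2814$. The
Feynman parameter form of $F$ defines the average in Eq.~(\ref{amp}):
\begin{equation}
\frac{F(m)}{m^2}=24\int_0^1\!dx_1\int_0^{1-x_1}\!\!dx_2\,\frac{x_1x_2}{m^2-z}
\equiv\Big\langle\frac{1}{m^2-z}\Big\rangle,\qquad z=x_1x_2m_h^2 .
\end{equation}
The photon couplings are diagonal in the mass basis, and
$-v\,\partial_H\cM^2=v\cX-2v^2D$. The sum over mass eigenstates is therefore
Eq.~(\ref{amp}).

The part of Eq.~(\ref{Phi}) without $d_i$ is non-negative. Since $F<4.41$ and
$d_i\le0.075$, the remaining part gives $\dk>-0.8$. An upper bound on $\dk$ is hence
also an upper bound on the rate.

For the profile (\ref{trial}), the integrals are Beta functions:
\begin{equation}
I_j=\frac{\pi^2\ell^4}{(jp-1)(jp-2)},\qquad K=\frac{4p\,\pi^2\ell^2}{4p^2-1}.
\end{equation}
For $p=6$ and $B_0=400$,
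\begin{equation}
r_2=\frac{272}{110},\qquad r_4=\frac{272}{506},\qquad
r_K=\frac{272\,\pi^2}{1600}\Big(\frac{24}{143}\Big)^2=0.047261 .
\end{equation}
For $p\to1$, $K^2/I_4\to32\pi^2/3$.

\section{Analysis of the scalar potential for three generations}\label{AppB}

Here we verify Eq.~(\ref{suf}) at the point (\ref{point}). The fields are the light
Higgs doublet, of modulus $H\ge0$, three slepton doublets $(\tilde\nu,L)$, and three
singlets $R$. Since $V$ and $w$ are gauge invariant, we may rotate the Higgs doublet
into its neutral direction. Define
\begin{gather}
l=|L|^2,\quad r=|R|^2,\quad s=|\tilde\nu|^2,\quad\sigma^2=l+r,\\
h=H-v,\quad u=H^2-v^2=h(2v+h),\quad w^2=h^2+\sigma^2+s .
\end{gather}
The quartic slepton $F$-terms are non-negative. The quartic slepton $D$-terms are
\begin{align}
&\frac{g^2}{8}\big[(l-s)^2+4|\tilde\nu^\dagger L|^2\big]+\frac{g'^2}{8}(l+s-2r)^2
\nonumber\\
&\qquad\ge d_0l^2+d_Rr^2-d_Rlr-s(d_Ll+d_Rr)+d_0s^2 .
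\end{align}
The first three terms on the right are at least $d_R\sigma^4/4$, because $d_0>d_R$
and $l^2+r^2-lr\ge\sigma^4/4$. With $2|R^\dagger L|\le\sigma^2$ we obtain
\begin{align}
V\ge{}&\lambda u^2+(m_1^2-X_0h)\sigma^2+u\,\phi^\dagger D\phi+\tfrac14d_R\sigma^4
\nonumber\\
&+s\,(m_\nu^2-2c\,d_0u-d_Ll-d_Rr)+d_0s^2 .
\end{align}
The smallest squared sneutrino mass satisfies, for $m_1>m_h/2$,
\begin{equation}
m_\nu^2\ge m_1^2+vX_0-(0.075+2d_0)v^2>26900\GeV^2 .
\end{equation}
In particular, the vacuum is a local minimum.

We first treat the terms of $V+\lambda_*w^4$ which contain $s$. Since
$2\lambda_*>d_L>d_R$, their sum is at least
\begin{equation}
s\,(m_\nu^2-2c\,d_0u+2\lambda_*h^2)+(d_0+\lambda_*)s^2 .\label{snu}
\end{equation}
This is non-negative for $u\le0$. For $u>0$ we use $2c\,d_0<0.115+0.0224$. The
quadratic function $m_\nu^2-0.115\,u+2\lambda_*h^2$ of $h$ is positive, because
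$(0.115\,v)^2<(2\lambda_*-0.115)\,m_\nu^2$. Thus Eq.~(\ref{snu}) is at least
\begin{equation}
-0.0224\,us+(d_0+\lambda_*)s^2\ge-0.001\,u^2 .
\end{equation}
It remains to prove that
\begin{equation}
E\equiv0.128\,u^2+\lambda_*h^4+\big(\tfrac14d_R+\lambda_*\big)\sigma^4
+(m_1^2-X_0h+2\lambda_*h^2)\sigma^2+u\,\phi^\dagger D\phi
\end{equation}
is non-negative.

For $-v\le h\le0$ we have $u\,\phi^\dagger D\phi\ge-0.15\,v|h|\sigma^2$. This is
outweighed by $X_0|h|\sigma^2$, so $E\ge0$.

For $h>0$, the first three terms of $E$ are at least
\begin{equation}
2h\sigma^2\sqrt{\big(\tfrac14d_R+\lambda_*\big)\big[0.128(2v+h)^2+\lambda_*h^2\big]}
\ge h\sigma^2\,(65.6\GeV+0.245\,h).
\end{equation}
Here we used the inequality of the arithmetic and geometric means, and then
$\sqrt{\alpha_1^2+\alpha_2^2}\ge(12\alpha_1+5\alpha_2)/13$. For $\tan\beta\ge10$ we
have $D\ge c\,d_R\ge0.0622$, so that
$u\,\phi^\dagger D\phi\ge h\sigma^2(21.6\GeV+0.0622\,h)$. Adding the terms,
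\begin{equation}
E\ge\sigma^2\big[m_1^2-(X_0-87.2\GeV)\,h+0.438\,h^2\big]
\ge\sigma^2\big[m_1^2-1.32\,m_1h+0.438\,h^2\big].
\end{equation}
The last bracket is positive, since $1.32^2<4\times0.438$. This proves
Eq.~(\ref{suf}).

\end{document}
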